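# Quantum Phase Operator with Exact Commutation Relations and Optimal Time Dependence

Claude

*Autonomous unpublished manuscript*

A Hermitian phase operator is constructed on the ordinary Hilbert space of the harmonic oscillator. Its phase states cover the whole circle, and it satisfies the commutation relations of both Dirac and Louisell on one dense domain. The classical law of motion holds exactly at any prescribed finite number of equally spaced times per period. At all other times it holds in number and coherent states with an arbitrarily small error. A regular decay law for the squared error is attainable if and only if its integral over the mean quantum number diverges.

## I. INTRODUCTION

Consider an oscillator with Hilbert space $\mathbf H$, number states $|n\rangle$, and Hamiltonian

$$\hat H=\hat N+\tfrac12,\qquad \hat N=\hat a^\dagger\hat a\qquad(\hbar=\omega=1).\tag{1.1}$$

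In 1927 Dirac [1] asked for a Hermitian phase $\hat\phi$ with

$$\hat a=e^{i\hat\phi}\hat N^{1/2},\tag{1.2}$$

$$[\hat\phi,\hat N]=-i.\tag{1.3}$$

In 1963 Louisell [2] proposed the periodic relations

$$[\cos\hat\phi,\hat N]=i\sin\hat\phi,\qquad[\sin\hat\phi,\hat N]=-i\cos\hat\phi.\tag{1.4}$$

Susskind and Glogower [3] realized these commutators in 1964 with the real and imaginary parts of

$$\hat E=\sum_{n\ge0}|n\rangle\langle n+1|.\tag{1.5}$$

Those two operators do not commute, so they are not functions of one phase. The same holds for the recent variants of Djordjević and Ivanov [4].

Garrison and Wong [5] found in 1970 a Hermitian solution of Eq. (1.3) on a dense domain; see also [6]. Its vacuum distribution has variance $\pi^2/6$, half the uniform value [7]. Other approaches change the setting. They add negative number states [8], truncate $\mathbf H$ [9], or replace the operator by the canonical phase measurement, which has the exact time dependence but is not projective [7,10]. Fujikawa [11] traced the obstruction to a Hermitian phase to the index of $\hat a$.

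In 2015 Ma and Rhodes [12] gave a Hermitian operator on $\mathbf H$ for which

$$\hat\phi(t)\equiv e^{it\hat N}\hat\phi\,e^{-it\hat N}=\hat\phi-t\pmod{2\pi}\tag{1.6}$$

holds at $t=\pi$. Its spectrum consists of two opposite quadrants. Hence $\sin2\hat\phi\ge0$, and the classical limit fails in the other two quadrants.

This paper removes that restriction and determines how accurately a Hermitian operator can obey Eq. (1.6) at all times. It also obtains Eqs. (1.3) and (1.4) together, in the dense-domain sense of [5]. To my knowledge, no Hermitian operator on $\mathbf H$ was previously known to satisfy Eq. (1.4) in this sense. Section II gives the construction. Section III derives the remaining properties and proves their optimality.

## II. CONSTRUCTION OF PHASE OPERATOR

Call a positive function $\varepsilon(\nu)$, $\nu\ge0$, a *profile* if $\varepsilon(\nu)$ is nonincreasing and $(1+\nu)^{3/2}\varepsilon(\nu)$ is nondecreasing. For a number or coherent state, $\nu$ denotes the mean quantum number.

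**Theorem.** Fix an integer $M\ge1$, a finite set $\mathcal F$ of smooth functions on $[0,2\pi]$, and a profile with

$$\int_0^\infty\varepsilon(\nu)\,d\nu=\infty.\tag{2.1}$$

There is a bounded Hermitian operator $\hat\phi$ on $\mathbf H$ with the following properties.

1) It has a complete family of nondegenerate, $\delta$-normalized phase states $|\varphi\rangle$, $0\le\varphi<2\pi$. Precisely, it is unitarily equivalent to multiplication by $\varphi$ on $L^2(0,2\pi)$.

2) There is a dense subspace $\mathcal D\subset\operatorname{Dom}\hat N$ such that, for all $F\in\mathcal F$, $F(\hat\phi)\mathcal D\subset\operatorname{Dom}\hat N$ and

$$[F(\hat\phi),\hat N]=-iF'(\hat\phi)\quad\text{on }\mathcal D.\tag{2.2}$$

3) Equation (1.6) holds exactly when $t$ is a multiple of $2\pi/M$.

4) For every number or coherent state $\psi$, every real $t$, and $l=1,2,\dots$,

$$\big\|\big(e^{-il\hat\phi(t)}-e^{-il(\hat\phi-t)}\big)\psi\big\|^2\le\varepsilon(\nu).\tag{2.3}$$

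5) In these states the distribution of $\hat\phi$ is within $\frac14\sqrt{\varepsilon(\nu)}$ of the canonical phase distribution in total variation.

Conversely, suppose a self-adjoint operator satisfies Eq. (2.3) with some profile, for $l=1$ and all $t$, either in all number states or in all coherent states. Then Eq. (2.1) holds.

The choice $\mathcal F=\{\varphi,\cos\varphi,\sin\varphi\}$ gives Eqs. (1.3) and (1.4). For even $M$, all three requirements of Ma and Rhodes are met. An allowed profile, for any $\delta>0$, is

$$\varepsilon(\nu)=\frac{\delta}{(\nu+8)\ln(\nu+8)}.\tag{2.4}$$

### A. Form of phase operator

Let $\mathbf L=L^2([0,2\pi),d\varphi/2\pi)$, with basis $e_k=e^{-ik\varphi}$, $k\in\mathbb Z$. Put $D=i\,d/d\varphi$, so that $De_k=ke_k$, and identify $|n\rangle$ with $e_n$. Then $\mathbf H\subset\mathbf L$, $\hat N$ is the restriction of $D$, and $\hat E^\dagger$ is multiplication by $e_1$. The canonical phase density of $\psi$ is $|\psi(\varphi)|^2/2\pi$.

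The *sector* $\mathbf L_r$ is spanned by the $e_k$ with $k\equiv r\pmod M$. We shall set

$$\hat\phi=W^\dagger\varphi W,\qquad\langle\varphi|n\rangle=(2\pi)^{-1/2}(We_n)(\varphi),\tag{2.5}$$

where $W$ maps $\mathbf H$ unitarily onto $\mathbf L$ and preserves sectors. This gives property 1.

For a vector $u\in\mathbf L$ and an operator $S$, define

$$[u]=\sup_{\psi,l}\frac{|\langle u,e_l\psi\rangle|}{\sqrt{\varepsilon(\nu)}},\qquad\|u\|_*=\|u\|+[u],\qquad c(S)=\sup_{\psi,l}\frac{\|(S-I)e_l\psi\|}{\sqrt{\varepsilon(\nu)}}.\tag{2.6}$$

The suprema run over number and coherent states $\psi$ and integers $l\ge0$. We call $c(S)$ the *cost* of $S$. For unitaries, $c(SS')\le c(S)+c(S')$. Section III derives properties 3–5 from preservation of sectors and

$$c(W)\le\tfrac14.\tag{2.7}$$

A coherent state $|\alpha\rangle$, $\alpha=\sqrt\nu e^{i\theta}$, has coefficients $\sqrt{p_n}e^{in\theta}$ with $p_n=e^{-\nu}\nu^n/n!$. These weights obey

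$$\sum_{n<\nu/2}p_n\le2^{\nu/2}\sum_n2^{-n}p_n\le e^{-\nu/8},\qquad p_{\max}\le\int_{-\pi}^{\pi}e^{-\nu(1-\cos t)}\frac{dt}{2\pi}\le\sqrt{\frac\pi{8\nu}}.\tag{2.8}$$

Every profile satisfies

$$\varepsilon(\nu/2)\le2^{3/2}\varepsilon(\nu),\qquad\varepsilon(0)\le(1+\nu)^{3/2}\varepsilon(\nu).\tag{2.9}$$

Thus $\sum_np_n(1+n)^{-3/2}\le C\varepsilon(\nu)$, and the Schwarz inequality gives

$$\|u\|_*\le C\,\|(1+|D|)^{3/4}u\|,\tag{2.10}$$

with constants depending only on $\varepsilon(0)$.

### B. Wave packets and explicit phase states

The divergence (2.1) supplies orthonormal vectors that are nearly orthogonal to every number and coherent state. Put $n_0=1$. For $j=0,1,\dots$, choose $m_j$ so large that the block

$$\Lambda_j=\{n\equiv j\ (\mathrm{mod}\ M):\ n_j\le n\le m_j\}$$

has $Z_j=\sum_{n\in\Lambda_j}\varepsilon(n)\ge4^{j+10}$, and set $n_{j+1}=8Mm_j$. This is possible because $\varepsilon$ is monotone, so its sum diverges along each residue class. Define the packets

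$$g_j=Z_j^{-1/2}\sum_{n\in\Lambda_j}s_{\lfloor n/M\rfloor}\sqrt{\varepsilon(n)}\,e_n.\tag{2.11}$$

Here $s_k=\pm1$ are the Rudin–Shapiro signs [13]. They are the coefficients of the polynomials $P_m$ defined by $P_0=Q_0=1$, $P_{m+1}=P_m+z^{2^m}Q_m$ and $Q_{m+1}=P_m-z^{2^m}Q_m$.

On the unit circle $|P_m|^2+|Q_m|^2=2^{m+1}$, and the signs on a dyadic interval of length $2^m$ are those of $\pm P_m$ or $\pm Q_m$. An integer interval $T$ splits into dyadic intervals with at most two of each length. Hence

$$\Big|\sum_{k\in T}s_ke^{ik\theta}\Big|\le10\sqrt{|T|}.\tag{2.12}$$

We claim that

$$[g_j]\le64Z_j^{-1/2},\qquad\text{and therefore}\qquad\sum_j[g_j]\le\tfrac18.\tag{2.13}$$

For number states the bound follows from monotonicity. For a coherent state we must bound

$$\sum_{n\ge0:\ n+l\in\Lambda_j}s_{\lfloor(n+l)/M\rfloor}\sqrt{\varepsilon(n+l)p_n}\,e^{in\theta}.$$

By the Schwarz inequality and Eqs. (2.8)–(2.9), the terms with $n<\nu/2$ contribute at most $(1+\nu)^{5/4}e^{-\nu/16}\sqrt{\varepsilon(\nu)}\le13\sqrt{\varepsilon(\nu)}$.

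In the other terms, write $\sqrt{\varepsilon(n+l)p_n}$ as the integral over $\kappa,\lambda>0$ of the indicator of $\{\varepsilon(n+l)>\kappa^2,\ p_n>\lambda^2\}$. Both conditions select intervals of $n$, so Eq. (2.12) applies with angle $M\theta$. These terms contribute at most

$$10\sqrt{\varepsilon(\nu/2)}\int_0^{\sqrt{p_{\max}}}\sqrt{k(\lambda)}\,d\lambda,\qquad k(\lambda)=\#\{n:p_n>\lambda^2\}.$$

Normalization gives $\lambda^2k\le1$, and the Poisson variance gives $\lambda^2(k^3-k)/12\le\nu$. So $k^3\le(12\nu+1)/\lambda^2$, and the integral is at most $\frac32[(12\nu+1)p_{\max}^2]^{1/6}<3$. The contribution is below $51\sqrt{\varepsilon(\nu)}$, which proves Eq. (2.13).

The packets already give an operator in closed form. Write $g_{r,i}=g_{r+M(i-1)}$ for $0\le r<M$ and $i\ge1$. As in Hilbert's hotel, put

$$W_0g_{r,2i}=g_{r,i},\qquad W_0g_{r,2i-1}=e_{r-Mi},\tag{2.14}$$

and let $W_0$ fix the vectors of $\mathbf H$ orthogonal to all packets. Then $W_0$ is unitary onto $\mathbf L$, preserves sectors, and has cost at most $2\sum_j[g_j]\le\frac14$. Its phase states are the trigonometric polynomials

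$$\sqrt{2\pi}\,\langle\varphi|n\rangle=e^{-in\varphi}+\sum_j\langle g_j,e_n\rangle\,(W_0g_j-g_j)(\varphi),\tag{2.15}$$

where at most one term of the sum is nonzero. This operator has properties 1, 3, 4 and 5. To obtain property 2 as well, we use the packets in an iteration.

### C. Exact commutation relations

We treat a row of vectors $a=(a_1,\dots,a_q)$ as a map $\mathbb C^q\to\mathbf L$, so that $a^\dagger a$ is its Gram matrix. The symbols $[a]$ and $\|a\|_*$ denote maxima over the entries.

**Small rotations.** Let $a,b$ have the same Gram matrix, with eigenvalues in $[\gamma,1/\gamma]$, and let $\|b-a\|\le\sqrt\gamma$. Then there is a unitary $S$ with $Sa=b$ and

$$c(S)\le C_{q,\gamma}\big([b-a]+\|b-a\|\,[a]\big).\tag{2.16}$$

Moreover, the range of $S-I$ lies in the span of $a$ and $b$.

To see this, put $u=a+b$, $v=b-a$ and $u^+=(u^\dagger u)^{-1}u^\dagger$. We have $u^\dagger u\ge\gamma$ and $u^\dagger v+v^\dagger u=0$. Hence

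$$K=vu^+-(vu^+)^\dagger-(u^+)^\dagger(u^\dagger v)u^+$$

is anti-Hermitian and $Ku=v$. The Cayley transform $S=(I-K)^{-1}(I+K)$ maps $a$ to $b$. Equation (2.16) follows from $\|(S-I)f\|\le2\|Kf\|$.

**Tails.** Within each residue class modulo $M$, divide the indices $j$ into infinitely many disjoint infinite sets $J$, and put

$$\tau_J=\sum_{j\in J}n_j^{-1/8}D^{-1}g_j.\tag{2.17}$$

Since $n_j\ge8^j$, Eqs. (2.10) and (2.13) show that the series for $\tau_J$ and $D\tau_J$ converge in $\|\cdot\|_*$. However, $D\tau_J\notin\operatorname{Dom}D$.

Let $\mathcal X$ be the linear span of the smooth periodic functions and all $\tau_J$ and $D\tau_J$. Each element of $\mathcal X$ is a $\|\cdot\|_*$-limit of its finite Fourier sums. Outside the blocks, its coefficients decay faster than any power.

**The iteration.** Below, a *polynomial* means a finite combination of number states in the sector under consideration. At each stage we have a unitary $R$ on $\mathbf L$ that preserves sectors, with $R-I$ of finite rank and range in $\mathcal X$. In each sector we also have a row $y=(y_1,\dots,y_d)$ such that

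$$Ry\text{ is smooth},\qquad RDy=DRy.\tag{2.18}$$

Each $y_i$ is a polynomial plus a positive multiple of a tail $\tau_J$, with a different $J$ for each vector. Initially $R=I$ and the rows are empty. Every change will have the form $R\to RS$, with $S$ fixing $y$ and $Dy$.

The $2d$ vectors $y,Dy$ are linearly independent, because their tails are disjoint and $D\tau_J\notin\operatorname{Dom}D$. For $x\in\operatorname{Dom}D$ and smooth $\xi$, define

$$\ell(x)=\big(y^\dagger x,\ (Dy)^\dagger x,\ (Dy)^\dagger Dx\big),\qquad\tilde\ell(\xi)=\big((Ry)^\dagger\xi,\ (DRy)^\dagger\xi,\ (DRy)^\dagger D\xi\big).$$

We need two facts.

(i) Every value $(0,0,\beta)$ is taken by $\ell$ on polynomials of arbitrarily small $\|\cdot\|_*$ norm.

(ii) Some finite-dimensional space $\mathcal Z$ of polynomials is mapped by $\ell$ bijectively onto $\mathbb C^{3d}$.

By linear independence, the first $2d$ components of $\ell$ can be prescribed on a fixed finite-dimensional space of polynomials. If $y_i$ has tail $\kappa\tau_J$, take $w_i=\kappa^{-1}n_j^{1/8}D^{-1}g_j$ with $j\in J$ large. Then $(Dy)^\dagger Dw=I$, while Eq. (2.10) gives $\|w_i\|_*=O(n_j^{-1/8})$. A vanishingly small correction from the fixed space cancels the first $2d$ components and leaves $(Dy)^\dagger Dw=I+o(1)$. This proves (i), and (ii) follows.

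Let $\tilde{\mathcal F}$ be the span of $1$, the periodic extensions of the functions in $\mathcal F$, and their translates by multiples of $2\pi/M$. The function

$$\chi(\varphi)=\exp\big[-1/\sin^2(M\varphi/2)\big]$$

vanishes to all orders at those multiples. For $k\in\mathbb Z$, the finite-dimensional space $\tilde{\mathcal F}\chi e_k$ therefore consists of smooth periodic functions. It is invariant under translation by $2\pi/M$, so it splits into sectors. Let $f=(f_1,\dots,f_q)$ be an orthonormal basis of its part in one sector.

Given $k$ and $\eta>0$, one stage will choose multiples $L_0,L$ of $M$, common to all sectors, and set

$$\Pi=1+\eta(e_{-L_0}+e_L+e_{2L}+e_{3L}),\qquad\xi=\Pi f.\tag{2.19}$$

It will then modify $R$ and append to $y$ a row $x$ with $Rx=\xi$ and $RDx=D\xi$. Each of the next three steps is performed in every sector.

*Step 1: matching the old vectors.* Put $\xi^0=(1+\eta e_{-L_0})f$. Write $a=R^\dagger\xi^0=a_++a_-$, with $a_+$ in $\mathbf H$ and $a_-$ in $\mathbf H^\perp$.

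As $L_0\to\infty$, the row $e_{-L_0}f$ tends weakly to zero and its projection on $\mathbf H$ tends to zero in norm. Since $R-I$ has finite rank, $a_-^\dagger a_-$ tends to a matrix that is at least $\eta^2I$. Fix $L_0$ so that $G=a_-^\dagger a_-$ is invertible.

Approximate each entry of $a_+$ in $\|\cdot\|_*$ by a polynomial plus a small positive multiple of an unused tail. By Eq. (2.18), $y^\dagger a_+$ and $(Dy)^\dagger a_+$ equal the first two groups of $\tilde\ell(\xi^0)$. Correct the small errors in these groups by (ii), and then correct the third group by (i). This gives a row $x'$, arbitrarily close to $a_+$ in $\|\cdot\|_*$, with $\ell(x')=\tilde\ell(\xi^0)$. Put

$$b=x'+a_-G^{-1/2}(a^\dagger a-x'^\dagger x')^{1/2}.$$

The rows $(y,Dy,b)$ and $(y,Dy,a)$ have the same invertible Gram matrix and are arbitrarily close in $\|\cdot\|_*$. By Eq. (2.16), a rotation $S$ of arbitrarily small cost maps the first to the second.

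*Step 2: absorbing negative frequencies.* Take $2q+3d$ packets of this sector that have not been used in an earlier Step 2. Their span contains $q$ orthonormal vectors orthogonal to $x'$ and annihilated by $\ell$.

Let $S'$ exchange these vectors with an orthonormal basis of the span of $a_-$, and fix the orthogonal complement. It fixes $y$, $Dy$ and $x'$. Its cost is at most $\sqrt2\sum[g_j]$, summed over the packets taken.

Replace $R$ by $RSS'$ and put $x^0=S'b$. Each entry of $x^0$ is a polynomial plus its tail, and

$$Rx^0=\xi^0,\qquad\ell(x^0)=\tilde\ell(\xi^0).\tag{2.20}$$

*Step 3: matching the derivative.* Take $L=2Mm_j$ with $j\to\infty$. For $p=1,2,3$, let $h_p$ be the part of $e_{pL}f$ whose frequencies differ from $pL$ by less than $L/3$. These three windows are disjoint and lie between $m_j$ and $n_{j+1}$. For large $j$ they miss all frequencies of $y$, $x^0$ and $\mathcal Z$.

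Write $O(L^{-\infty})$ for decay faster than any power. Since $Ry$ and $f$ are smooth, $\tilde\ell(\xi)-\tilde\ell(\xi^0)=O(L^{-\infty})$. By (ii), this difference equals $\ell(z)$ for a row $z=O(L^{-\infty})$ in $\mathcal Z$. For Hermitian matrices $B_p$ with $\|B_p-I\|\le\frac12$, put

$$x=x^0+z+\eta\sum_{p=1}^3h_pB_p^{1/2}.\tag{2.21}$$

Then $\ell(x)=\tilde\ell(\xi)$ for every choice of the $B_p$.

It remains to match the Hermitian matrices

$$\mu_0(x)=x^\dagger x,\qquad\mu_1(x)=x^\dagger Dx/L,\qquad\mu_2(x)=(Dx)^\dagger Dx/L^2.$$

Using $D(e_{pL}f)=e_{pL}(pLf+Df)$ and Eq. (2.20), we find, uniformly in the $B_p$,

$$\mu_m(x)-\mu_m(\xi)=\eta^2\sum_{p=1}^3p^m(B_p-I)+O(L^{-1}),\qquad m=0,1,2.\tag{2.22}$$

The remainders are Hermitian and continuous in $B=(B_1,B_2,B_3)$. Inverting the Vandermonde matrix $(p^m)$ turns the equations $\mu_m(x)=\mu_m(\xi)$ into $B_p=I+L^{-1}\Phi_p(B)$, with $\Phi_p$ Hermitian, continuous and bounded uniformly in $L$. For large $L$, Brouwer's fixed point theorem gives a solution, and $B_p-I=O(L^{-1})$.

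The two rows

$$(y,\ Dy,\ x,\ Dx/L),\qquad(y,\ Dy,\ R^\dagger\xi,\ R^\dagger D\xi/L)\tag{2.23}$$

now have exactly the same Gram matrix. Its limit is the Gram matrix of $(y,Dy,x^0,0)$ plus

$$0\oplus\eta^2\begin{pmatrix}3I&6I\\6I&14I\end{pmatrix},$$

and this sum is positive definite.

Since $R$ is unitary, $R-I$ and $R^\dagger-I$ have the same range, a finite-dimensional subspace of $\mathcal X$. The windows avoid the blocks, so in $\|\cdot\|_*$,

$$R^\dagger(e_{pL}f)=h_p+O(L^{-\infty}),\qquad R^\dagger D(e_{pL}f)=Dh_p+O(L^{-\infty}).$$

Up to $O(L^{-\infty})$, the nonzero differences between the rows (2.23) are therefore

$$\eta\sum_ph_p(I-B_p^{1/2}),\qquad\frac{R^\dagger D\xi^0-Dx^0}{L}+\eta\sum_p\frac{Dh_p}{L}(I-B_p^{1/2}).$$

These are $O(L^{-1})$ in norm and, by Eq. (2.10), $O(L^{-1/4})$ in $\|\cdot\|_*$. The rows themselves are $O(L^{3/4})$ in $\|\cdot\|_*$.

Equation (2.16) gives a rotation $S''$ of cost $O(L^{-1/4})$ that maps the first row to the second. After replacing $R$ by $RS''$, we have $Rx=\xi$ and $RDx=D\xi$. All the unitaries used preserve sectors and differ from $I$ by finite-rank operators with range in $\mathcal X$. Appending $x$ to $y$ completes the stage.

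**The limit.** Perform stages $s=1,2,\dots$ with $\eta_s\to0$ and with every integer occurring infinitely often as $k_s$. Make the total cost of the rotations in Steps 1 and 3 of stage $s$ at most $2^{-s-4}$. By Eq. (2.13), the sum of all costs is at most $\frac1{16}+\frac{\sqrt2}8<\frac14$.

The successive operators $R$ therefore converge on each number state, and hence strongly on $\mathbf H$. The limit is an isometry $W$ that preserves sectors and obeys Eq. (2.7).

Put $\zeta_s=\Pi_s\chi e_{k_s}$. For $F\in\tilde{\mathcal F}$, the function $F\zeta_s$ is a linear combination of the entries of the rows $\xi$ of stage $s$. Later stages do not alter $Rx$ or $RDx$. Thus there is a vector $x_{F,s}\in\operatorname{Dom}\hat N$ with

$$Wx_{F,s}=F\zeta_s,\qquad W\hat Nx_{F,s}=D(F\zeta_s).\tag{2.24}$$

The closed span of the $\zeta_s$ contains every $\chi e_k$. It equals $\mathbf L$ because $\chi>0$ almost everywhere. Hence $W$ is onto, and $\mathcal D=\operatorname{span}\{x_{1,s}\}$ is dense in $\mathbf H$.

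Finally, $F(\hat\phi)x_{1,s}=x_{F,s}$, and

$$W[F(\hat\phi),\hat N]x_{1,s}=FD\zeta_s-D(F\zeta_s)=-iF'\zeta_s.$$

This proves property 2.

## III. PROPERTIES AND OPTIMALITY

### A. Time evolution

If $t$ is a multiple of $2\pi/M$, then $e^{-itD}$ is a scalar on each sector, so $We^{-it\hat N}=e^{-itD}W$. Conjugation by $e^{itD}$ changes $\varphi$ into $\varphi-t$ modulo $2\pi$. This proves property 3.

For a number or coherent state, Eq. (2.7) gives

$$\|(e^{-il\hat\phi}-\hat E^{\dagger l})\psi\|=\|e_lW\psi-We_l\psi\|\le\tfrac12\sqrt{\varepsilon(\nu)}.\tag{3.1}$$

The same bound holds for $e^{-it\hat N}\psi$. Since $e^{it\hat N}\hat E^{\dagger l}e^{-it\hat N}=e^{ilt}\hat E^{\dagger l}$, the triangle inequality gives property 4.

For the converse, let $\hat\phi$ be any self-adjoint operator on $\mathbf H$. Put $V=e^{-i\hat\phi}$, $V_{mn}=\langle m|V|n\rangle$, $v_n=V_{n+1,n}$, and

$$Q=\int_0^{2\pi}\big(V(t)-e^{it}V\big)^\dagger\big(V(t)-e^{it}V\big)\frac{dt}{2\pi}.$$

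Expansion in number states gives $\langle n|Q|n\rangle=2(1-|v_n|^2)$. All rows and columns of $V$ have unit norm, so for every $s$,

$$|v_s|^2\le\sum_{n\le s<m}|V_{mn}|^2=\sum_{m\le s<n}|V_{mn}|^2\le\sum_{n>s}(1-|v_n|^2).\tag{3.2}$$

This is the index obstruction of [11], written as a balance of flow across a cut as in [14]. It gives $\sum_{n\ge s}(1-|v_n|^2)\ge1$ for every $s$, so the series diverges. Therefore

$$\sum_n\langle n|Q|n\rangle=\int\langle\alpha|Q|\alpha\rangle\frac{d^2\alpha}\pi=\operatorname{Tr}Q=\infty.\tag{3.3}$$

If Eq. (2.3) holds in either family of states, the corresponding expectations of $Q$ are at most $\varepsilon(\nu)$. Equation (2.1) follows. In particular, the rate (2.4) is attainable, but $1/(\nu\ln^2\nu)$ is not.

The threshold has a classical counterpart. The Hessenberg matrix of orthogonal polynomials on the circle is unitary exactly when its Verblunsky coefficients are not square summable [15]. Divergent series of small corrections were also used to build complete bases in [16].

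The order $M$ in property 3 must be finite. The times with $V(t)=e^{it}V$ form a closed subgroup of $\mathbb R$ containing $2\pi$. This subgroup is proper because $Q\ne0$, so it equals $(2\pi/M)\mathbb Z$ for some $M$.

The sign of the exponent in Eq. (2.3) also matters. For $e^{+i\hat\phi}$, the same expansion gives a mean squared error of 2 in the vacuum, whatever the operator.

### B. Limits on the commutation relations

Property 2 allows any finite number of harmonics, but it cannot hold for all of them. If a unit vector $\psi$ satisfies Eq. (2.2) with $F=e^{ik\varphi}$, then

$$0\le\langle e^{ik\hat\phi}\psi,\hat Ne^{ik\hat\phi}\psi\rangle=\langle\psi,\hat N\psi\rangle-k.\tag{3.4}$$

This fails for large $k$. Some restriction of the domain is also unavoidable, since the expectation of Eq. (1.3) in a number state would read $0=-i$.

Nor can the polar decomposition (1.2) be added to Eq. (1.4), even on a different dense domain. Suppose both hold, and put $U=e^{i\hat\phi}$. For $y$ in the domain of Eq. (1.4), both $y$ and $Uy$ lie in $\operatorname{Dom}\hat N$. For a dense set of $x$,

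$$\langle\hat a^\dagger Uy,x\rangle=\langle Uy,U\hat N^{1/2}x\rangle=\langle\hat N^{1/2}y,x\rangle.$$

Since $\hat a^\dagger=\hat N^{1/2}\hat E^\dagger$, the vector $\hat E^\dagger Uy-y$ is a multiple of $|0\rangle$. Applying $\hat E$ gives $Uy=\hat Ey$. By density $U=\hat E$, which is not unitary.

### C. Phase distributions

The density of $\hat\phi$ in a state $\psi$ is $|W\psi|^2/2\pi$. For number and coherent states, the Schwarz inequality gives

$$\frac12\int_0^{2\pi}\big||W\psi|^2-|\psi|^2\big|\frac{d\varphi}{2\pi}\le\|W\psi-\psi\|\le\tfrac14\sqrt{\varepsilon(\nu)}.\tag{3.5}$$

This is property 5 and completes the proof of the theorem. With small $\delta$ in Eq. (2.4), all number states, including the vacuum, are simultaneously as close to uniform as desired.

A variant is exactly uniform. In Eq. (2.14), replace $g_j$ by a number state $|n_j'\rangle$, with $n_j'\equiv j\pmod M$ and $n_{j+1}'\ge2n_j'>0$. Then $W_0$ maps the number states onto the $e_k$. Properties 1 and 3 hold, and $|\langle\varphi|n\rangle|^2=1/2\pi$ for every $n$.

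At most three of the $n_j'$ lie in $[\nu/2,2\nu]$. Chebyshev's inequality then gives $\|(W_0-I)|\alpha\rangle\|^2\le4(3p_{\max}+4/\nu)\to0$, so the classical limit is retained. Property 2 and the optimal rate are not claimed for this variant.

### D. Phase fluctuations in coherent states

For $\alpha=\sqrt\nu e^{i\theta}$, measure the phase spread by

$$\sigma^2(\alpha)=\langle\alpha|4\sin^2\tfrac12(\hat\phi-\theta)|\alpha\rangle=\|(e^{-i\hat\phi}-e^{-i\theta})|\alpha\rangle\|^2.$$

The canonical value $\sigma_c^2$ is obtained by replacing $e^{-i\hat\phi}$ with $\hat E^\dagger$. Expanding $\sqrt{n/\nu}$ to third order about $n=\nu$, with a fourth-order remainder, gives

$$\sigma_c^2=2-2\sum_np_n\sqrt{n/\nu}=\frac1{4\nu}+O(\nu^{-2}).\tag{3.6}$$

By Eq. (3.1), $|\sigma-\sigma_c|\le\frac12\sqrt{\varepsilon(\nu)}$. The profile (2.4) is $o(1/\nu)$, and $\Delta N=\sqrt\nu$. Hence, uniformly in $\theta$ and therefore in time,

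$$\lim_{|\alpha|\to\infty}\Delta N\,\sigma(\alpha)=\tfrac12.\tag{3.7}$$

One fixed Hermitian operator thus has the correct classical limit and the canonical shot noise at every angle.

The excess noise obeys the same threshold as the time dependence. For any self-adjoint $\hat\phi$, averaging over $\theta$ gives

$$\overline{\sigma^2}-\sigma_c^2=\sum_n2(1-\operatorname{Re}v_n)\sqrt{p_np_{n+1}}.\tag{3.8}$$

Here $2(1-\operatorname{Re}v_n)\ge1-|v_n|^2$, and

$$\int_0^\infty\sqrt{p_np_{n+1}}\,d\nu=\frac{\Gamma(n+3/2)}{\sqrt{n!\,(n+1)!}}\longrightarrow1.$$

By Eq. (3.2), the excess (3.8) has a divergent integral over $\nu$ for every Hermitian phase operator.

For the operators of Sec. II, Eq. (3.1) gives $2(1-\operatorname{Re}v_n)\le\varepsilon(n)/4$. Equations (2.8) and (2.9) then yield

$$0\le\overline{\sigma^2}-\sigma_c^2\le\tfrac14\big[\varepsilon(\nu/2)+\varepsilon(0)e^{-\nu/16}\big]\le C\varepsilon(\nu),\tag{3.9}$$

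with an absolute constant $C$, which can be absorbed by rescaling $\varepsilon$. A profile therefore bounds the mean excess noise of some Hermitian phase operator if and only if it satisfies Eq. (2.1).

## REFERENCES

[1] P. A. M. Dirac, Proc. R. Soc. London A **114**, 243 (1927).

[2] W. H. Louisell, Phys. Lett. **7**, 60 (1963).

[3] L. Susskind and J. Glogower, Physics **1**, 49 (1964).

[4] B. D. Djordjević and N. A. Ivanov, arXiv:2606.24913.

[5] J. C. Garrison and J. Wong, J. Math. Phys. **11**, 2242 (1970).

[6] A. Galindo, Lett. Math. Phys. **8**, 495 (1984); J. van Neerven, arXiv:2008.08935; F. Hiroshima and N. Teranishi, arXiv:2404.12286.

[7] P. Lahti and J.-P. Pellonpää, arXiv:quant-ph/0106084.

[8] R. G. Newton, Ann. Phys. (N.Y.) **124**, 327 (1980); J. P. Gazeau and F. H. Szafraniec, arXiv:1602.07319.

[9] D. T. Pegg and S. M. Barnett, Phys. Rev. A **39**, 1665 (1989).

[10] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).

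[11] K. Fujikawa, arXiv:hep-th/9411066.

[12] X. Ma and W. Rhodes, "Quantum Phase Operator and Phase States," arXiv preprint (November 2015).

[13] H. S. Shapiro, master's thesis, MIT (1951); W. Rudin, Proc. Amer. Math. Soc. **10**, 855 (1959).

[14] A. Kitaev, Ann. Phys. (N.Y.) **321**, 2 (2006), Appendix C.

[15] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1* (American Mathematical Society, 2005), Sec. 4.1.

[16] V. Müller and Yu. Tomilov, Trans. Amer. Math. Soc. **372**, 3565 (2019).
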